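\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{An Elementary Proof of Jones's Control Theorem\\ for Iwasawa algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $K$ be a finite extension of $\mathbb{Q}_p$ and $G$ a nilpotent uniform pro-$p$ group. Jones showed that $C_G(Z_2(G))$ controls every faithful primitive ideal of the Iwasawa algebra $KG$. We give a short proof which uses only compactness, the Noetherian property of the completed group algebra, and textbook ring theory. It applies to all faithful prime ideals and does not use nilpotence.
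\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Throughout, $p$ is any prime, $K$ is a finite extension of $\mathbb{Q}_p$ with valuation ring $\cO$ and residue field $k$, and $G$ is a pro-$p$ group. The integral and rational \emph{Iwasawa algebras} of $G$ are
\[
\cO G:=\varprojlim_{N\trianglelefteq_o G}\cO[G/N],\qquad KG:=\cO G\otimes_{\cO}K.
\]
``Noetherian'' will mean left and right Noetherian. The ring $\cO G$ is Noetherian whenever $G$ is $p$-adic analytic \cite[V.2.2.4]{Lazard}, in particular whenever $G$ is uniform.

\begin{definition}
A right ideal $I$ of $\cO G$ is \emph{faithful} if it contains no element $g-1$ with $1\neq g\in G$. It is \emph{controlled} by a closed subgroup $H$ of $G$ if $I=(I\cap\cO H)\cO G$. The same terms are used with $K$ in place of $\cO$.
\end{definition}

For $G$ nilpotent and uniform, the centre $Z(G)$ is expected to control every faithful prime ideal of $\cO G$. Ardakov \cite{nilpotent} proved this for the primes containing $p$. In characteristic $0$, the main theorem of Jones's paper \cite{J1} says that the faithful primitive ideals of $KG$ are controlled by the centraliser of
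\[
Z_2(G):=\{g\in G: ghg^{-1}h^{-1}\in Z(G)\text{ for all }h\in G\}.
\]
His proof has four main ingredients: Mahler expansions of automorphisms; Ardakov's non-commutative valuation on the Goldie quotient ring; the theorem of Dospinescu and Schraen \cite{DS} that simple $KG$-modules have finite dimensional endomorphism algebras; and a reduction to ``non-splitting'' primes.

Stronger results followed. Jones \cite{J2} proved that faithful primes of $KG$ are controlled by an abelian normal subgroup, and faithful primitive ideals by the centre. Jones and Woods \cite{JW} then made the abelian subgroup smaller. These proofs build on the method of \cite{J1}, and they retain both the non-commutative valuation and the reduction to non-splitting primes.

\subsection{Main Results}

We prove the theorem of \cite{J1}, in the following form, without any of those four ingredients.

\begin{theorem}\label{A}
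Let $G$ be a pro-$p$ group with $\cO G$ Noetherian. Then $C_G(Z_2(G))$ controls every faithful prime ideal of $\cO G$ and of $KG$. In particular, if $G$ is nilpotent and uniform, it controls every faithful primitive ideal of $KG$.
\end{theorem}

When $Z_2(G)=G$ this reads:

\begin{corollary}
If $\cO G$ is Noetherian and $G$ is nilpotent of class at most $2$, then $Z(G)$ controls every faithful prime ideal of $\cO G$ and of $KG$.
\end{corollary}

As in \cite{nilpotent} and \cite{J1}, the plan is to shrink a controlling subgroup by means of an automorphism which is trivial modulo the centre.

\begin{theorem}\label{B}
Let $G$ be a pro-$p$ group with $\cO G$ Noetherian, and $P$ a faithful prime ideal of $\cO G$. Let $\varphi$ be a continuous automorphism of $G$ such that $\varphi(P)=P$, and such that $\varphi(h)h^{-1}$ is central and fixed by $\varphi$ for every $h\in G$.

If a closed subgroup $H$ controls $P$ and is not fixed pointwise by $\varphi$, then some proper open subgroup of $H$ controls $P$.
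\end{theorem}

The closest earlier statement is \cite[Theorem 3.16]{J2} (see also \cite[Theorem 2.17]{JW}), which is the case $H=G$ under some further hypotheses. Our contribution is the proof, which rests on three observations.

\begin{enumerate}
\item The operator $\varphi-1$ multiplies each group element by a $\varphi$-fixed central element. Its powers are therefore known exactly, and no expansion is needed.
\item These central elements can be divided by one of their number and then mapped to a finite field (Lemma \ref{divide}). Together with Krull's intersection theorem, this replaces both the valuation and \cite{DS}.
\item The argument takes place in $\cO G/P$, whatever $H$ is. We never need $P\cap\cO H$ to be prime, so non-splitting primes play no part.
\end{enumerate}

We keep one device from \cite[Sections 3.4 and 3.5]{J1}: the indicator function of a subgroup is recovered from $(q-1)p^n$-th powers, where $q$ is the order of a residue field.

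Section 2 contains three general lemmas. Theorem \ref{B} is proved in Section 3, and Theorem \ref{A} in Section 4.

\section{Preliminaries}

\subsection{Minimal controlling subgroups}

From now on $\cO G$ is Noetherian. We use the following basic properties of the completed group algebra of a pro-$p$ group.

\begin{itemize}
\item $\cO G$ is a compact Hausdorff local ring. Its Jacobson radical $\fm$ is the kernel of the augmentation $\cO G\to k$, so $\cO G=\cO+\fm$.
\item Every right ideal of $\cO G$ is closed, being a continuous image of some $(\cO G)^n$. Hence every ideal of a quotient ring of $\cO G$ is closed.
\item For a closed subgroup $H$, the ring $\cO H$ is the closure in $\cO G$ of the $\cO$-span of $H$. It consists of the elements whose image in each $\cO[G/N]$ is supported on $HN/N$.
\item If $U$ is an open subgroup of $H$, there is a continuous $\cO$-linear projection $e_U:\cO H\to\cO U$ which fixes the elements of $U$ and kills the other elements of $H$. With $t$ running over representatives of the cosets $Ut$ in $H$,
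\begin{equation}\label{cosets}
x=\sum_t e_U(xt^{-1})\,t\qquad(x\in\cO H).
\end{equation}
\end{itemize}

The first lemma is a weak form of Ardakov's theorem on the controller subgroup \cite[Theorem A]{controller}. In our setting it has a direct proof.

\begin{lemma}\label{minimal}
Among the closed subgroups of $G$ which control a given right ideal $I$ of $\cO G$, there is a minimal one.
\end{lemma}

\begin{proof}
By Nakayama's lemma and the equality $\cO G=\cO+\fm$, a closed subgroup $H$ controls $I$ if and only if $I=(I\cap\cO H)+I\fm$. Equivalently, $\cO H$ meets the compact set $x+I\fm$ for every $x\in I$.

Let $(H_i)$ be a non-empty chain of closed subgroups controlling $I$, with intersection $H$. By compactness, $\bigcap_i\cO H_i$ still meets each of these sets $x+I\fm$. For $N\trianglelefteq_o G$, the open set $HN$ contains some $H_i$, again by compactness, so $\bigcap_i\cO H_i=\cO H$. Thus $H$ controls $I$. Since $G$ controls $I$, Zorn's lemma applies.
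\end{proof}

\subsection{Central elements in prime rings}

The second lemma is a version of Krull's intersection theorem. We adapt Perdry's proof \cite{Perdry} of the commutative case.

\begin{lemma}\label{krull}
Let $B$ be a prime Noetherian ring, and $\fb$ a proper ideal generated by central elements. Then $\bigcap_n\fb^n=0$.
\end{lemma}

\begin{proof}
The ring $\widetilde B:=\bigoplus_{n\geq0}\fb^nT^n\subseteq B[T]$ is generated over $B$ by finitely many central elements, so it is Noetherian by Hilbert's basis theorem. Write $J:=\bigcap_n\fb^n$ as $Bc_1+\cdots+Bc_s$, and put $c:=(c_1,\dots,c_s)$. The vectors $cT^n$ all lie in the Noetherian right module $\widetilde B^s$, so $cT^n\in\sum_{i<n}cT^i\widetilde B$ for some $n\geq1$. Comparing coefficients of $T^n$ gives $c=cb$ with $b\in\fb$, whence $J(1-b)=0$. As $J$ is an ideal of a prime ring and $b\neq1$, we get $J=0$.
\end{proof}

A non-zero central element $a$ of a prime ring $R$ is not a zero divisor, so $R\subseteq R[a^{-1}]$. For commutative $R$, the third lemma is the familiar fact that the blow-up of a non-zero ideal has a point above the closed point.

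\begin{lemma}\label{divide}
Let $R$ be a prime Noetherian ring with Jacobson radical $\fn$, and suppose that $R/\fn$ is a finite field. Let $X$ be a set of central elements of $R$ containing a non-zero element. Then there exist $0\neq a\in X$, a prime Noetherian ring $B$ with
\[
R\cup a^{-1}X\subseteq B\subseteq R[a^{-1}],
\]
and a ring homomorphism $\theta$ from $B$ onto a finite field with $\theta(\fn)=0$.
\end{lemma}

\begin{proof}
Choose non-zero $a_1,\dots,a_r\in X$ generating the ideal $\fa:=XR$, and put
\[
B_i:=R[a_1/a_i,\dots,a_r/a_i]=\bigcup_{n}a_i^{-n}\fa^n,
\]
an ascending union. Suppose that $\fn B_i=B_i$ for every $i$. Then for some $n\geq1$ we have $a_i^n\in\fn\fa^n$ for every $i$. Each monomial of degree $rn$ in $a_1,\dots,a_r$ is divisible by some $a_i^n$, so $\fa^{rn}=\fn\fa^{rn}$. Nakayama's lemma gives $\fa^{rn}=0$, which is false since $a_1^{rn}\neq0$.

So we may choose $a:=a_i$ and $B:=B_i$ with $\fn B\neq B$. The ring $B$ contains $a^{-1}X$, and it is Noetherian by Hilbert's basis theorem. It is prime because each of its non-zero ideals meets $R$ non-trivially. Finally, $B/\fn B$ is a non-zero, finitely generated, commutative algebra over the finite field $R/\fn$. By the Nullstellensatz, its quotient by any maximal ideal is a finite field.
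\end{proof}

\section{Using powers of $\varphi-1$}

Fix $G$, $P$, $\varphi$ and $H$ as in Theorem \ref{B}. Let $\tau:\cO G\to R:=\cO G/P$ be the quotient map. Then $R$ is prime and Noetherian, with Jacobson radical $\fn:=\tau(\fm)$ and residue field $k$.

\subsection{Approximating an indicator function}

The elements $\psi(h):=\varphi(h)h^{-1}$ are central, so $\psi:G\to Z(G)$ is a continuous homomorphism. The set
\[
X:=\{\tau(\psi(h)-1):h\in H\}\subseteq\fn
\]
is central in $R$. It contains a non-zero element, because $\psi(H)\neq1$ and $P$ is faithful. Take $a$, $B$ and $\theta:B\to\mathbb{F}_q$ from Lemma \ref{divide}, and define central elements of $B$ by
\[
u(h):=a^{-1}\tau(\psi(h)-1)\qquad(h\in H).
\]

We have $u(hh')=u(h)+\tau(\psi(h))u(h')$ and $\theta(\tau(\psi(h)))=1$. Hence $\theta\circ u$ is a homomorphism from $H$ to the additive group of $\mathbb{F}_q$, and it takes the value $1$ because $a\in X$. Its kernel
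\[
U:=\{h\in H:\tau(\psi(h)-1)\in R\cap a\ker\theta\}
\]
is thus a proper subgroup of finite index. It is closed, since ideals of $R$ are closed. So $U$ is a proper open subgroup of $H$.

Put $\delta(h):=0$ for $h\in U$ and $\delta(h):=1$ for $h\in H\setminus U$. Let $\fb$ be the ideal of $B$ generated by the central elements of $B$ which lie in $\ker\theta$. This is a proper ideal, and it contains $p$ and all the elements $u(h)^{q-1}-\delta(h)$. Since $p\in\fb$, the binomial theorem shows that $y\equiv\delta(h)\pmod{\fb^n}$ implies $y^p\equiv\delta(h)\pmod{\fb^{n+1}}$, for $y\in B$ and $n\geq1$. By induction,
\begin{equation}\label{approx}
u(h)^{(q-1)p^n}\equiv\delta(h)\pmod{\fb^{n+1}}\qquad(h\in H,\ n\geq0).
\end{equation}

\subsection{The controlling subgroup}

\begin{proof}[Proof of Theorem \ref{B}]
We show that $U$ controls $P$. The map $D:=\varphi-1$ is a continuous $\cO$-linear endomorphism of $\cO G$ with $D(P)\subseteq P$. For $h\in H$ we have $D(h)=(\psi(h)-1)h$, and $\varphi$ fixes $\psi(h)$, so
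\[
D^m(h)=(\psi(h)-1)^mh\qquad(m\geq0).
\]

Fix $n\geq0$, put $m:=(q-1)p^n$, and consider the continuous $\cO$-linear map
\[
\Phi:\cO H\to R,\qquad \Phi(x):=\tau(D^m(x))-a^m\tau(x-e_U(x)).
\]
For $h\in H$ we have $h-e_U(h)=\delta(h)h$, so \eqref{approx} gives
\[
\Phi(h)=a^m\bigl(u(h)^m-\delta(h)\bigr)\tau(h)\in R\cap a^m\fb^{n+1}.
\]
Now $R\cap a^m\fb^{n+1}$ is an ideal of $R$, hence closed, and $H$ spans a dense submodule of $\cO H$. Therefore $\Phi(\cO H)\subseteq a^m\fb^{n+1}$. (No topology on $B$ is involved.)

Let $x\in P\cap\cO H$. Then $\tau(x)=\tau(D^m(x))=0$, so $\Phi(x)=a^m\tau(e_U(x))$. Cancelling $a^m$ in $R[a^{-1}]$ gives $\tau(e_U(x))\in\fb^{n+1}$. This holds for every $n$, so $\tau(e_U(x))=0$ by Lemma \ref{krull}. Thus
\[
e_U(P\cap\cO H)\subseteq P\cap\cO U.
\]
Since $P\cap\cO H$ is an ideal of $\cO H$, formula \eqref{cosets} now shows that $P\cap\cO H\subseteq(P\cap\cO U)\cO G$. As $H$ controls $P$, so does $U$.
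\end{proof}

\section{Control Theorem}

\begin{proof}[Proof of Theorem \ref{A}]
Put $C:=C_G(Z_2(G))$. Let $P$ be a faithful prime ideal of $\cO G$, and use Lemma \ref{minimal} to choose a minimal closed subgroup $H$ controlling $P$.

For $g\in Z_2(G)$, let $\varphi$ be conjugation by $g$. Then $\varphi(P)=P$, and each $\varphi(h)h^{-1}=ghg^{-1}h^{-1}$ is central in $G$, hence fixed by $\varphi$. By Theorem \ref{B} and the minimality of $H$, the automorphism $\varphi$ fixes $H$ pointwise. So $H\subseteq C$, and $C$ controls $P$.

Now let $P$ be a faithful prime ideal of $KG=\cO G[1/p]$. Then $Q:=P\cap\cO G$ is a faithful prime ideal of $\cO G$, and by the case just treated,
\[
P=Q\,KG=(Q\cap\cO C)KG\subseteq(P\cap KC)KG\subseteq P.
\]
Hence $C$ controls $P$. The last assertion follows because primitive ideals are prime and $\cO G$ is Noetherian for uniform $G$.
\end{proof}

\end{document}
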